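\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Tight bounds for recoloring bounded treewidth graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_k(n,w)$ be the largest number of single-vertex recolorings needed to go from one proper $k$-coloring to another in an $n$-vertex graph of treewidth at most $w$. Bonamy and Bousquet (2013) showed that $D_k(n,w)\le 2(n^2+n)$ for $k\ge w+2$. For $k\ge w+3$, we prove that $D_k(n,w)$ is at most $153kn/(k-w)$ and, for large $n$, at least $wn/(300(k-w)^3)$. Its order is therefore $wn$ when $k-w\geq 3$ is bounded, and $n$ when $k\ge(1+\varepsilon)w+3$. In the remaining case we determine the leading term: $D_{w+2}(n,w)=n^2/4+O(wn)$.

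We also show that any two colorings of such a graph with $w+1$ or more available colors are joined by $O(wn)$ Kempe changes. The previous bound was $O(wn^2)$.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution has to be turned into another by small modifications, each of which preserves feasibility. We study how many modifications are needed for vertex colorings of graphs of given treewidth.

All colorings are proper, and a \emph{$k$-coloring} takes its values in $[k]=\{1,\dots,k\}$. A \emph{recoloring} changes the color of one vertex. The \emph{$k$-recoloring diameter} of a graph is the least $D$ such that any two of its $k$-colorings are joined by at most $D$ recolorings through $k$-colorings. For $w\ge1$, we denote by $D_k(n,w)$ the largest $k$-recoloring diameter of an $n$-vertex graph of treewidth at most $w$. All implicit constants are absolute unless stated otherwise.

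Bonamy and Bousquet~\cite{BB} proved that $D_k(n,w)\le2(n^2+n)$ for $k\ge w+2$, and Feghali~\cite{Feghali} later gave a shorter proof. With more colors the diameter becomes linear. A theorem of Bousquet and Perarnau~\cite{BP} on degenerate graphs gives $D_k(n,w)\le(w+1)n$ for $k\ge2w+2$. For fixed $w$, a linear bound with $k\ge2w+1$ was obtained by Bartier, Bousquet and Heinrich~\cite{BBH} when $w=2$, and by Wang and Lu~\cite{WL} in general. For chordal graphs and $k\ge w+4$, Bousquet and Bartier~\cite{BoBa} proved a linear bound whose constant depends on the maximum degree. They asked whether $w+3$ colors suffice, with a constant depending only on $w$. We prove the following.

\begin{theorem}\label{thm:upper}
If $k\ge w+3$, then $D_k(n,w)\le 153\cdot\dfrac{k}{k-w}\cdot n$.
\end{theorem}

The point of Theorem~\ref{thm:upper} is its dependence on $w$. For $k\ge(1+\varepsilon)w+3$, the number of recolorings per vertex is on average bounded in terms of $\varepsilon$ alone. This matches the trivial bound $D_k(n,w)\ge n$. For $k=w+3$ the bound is $O(wn)$, and this too is best possible.

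\begin{theorem}\label{thm:lower}
If $k\ge w+3$ and $n$ is large enough in terms of $k$, then $D_k(n,w)\ge\dfrac{w}{300(k-w)^3}\cdot n$. This holds already for chordal graphs.
\end{theorem}

Thus, for each fixed $s\ge3$, the order of $D_{w+s}(n,w)$ for large $n$ is exactly $wn$. When $k-w$ is unbounded but much smaller than $w$, our bounds do not match; see Section~\ref{sec:further}.

For $k=w+2$, quadratic growth is unavoidable, as shown by Bonamy, Johnson, Lignos, Patel and Paulusma~\cite{BJLPP}. Asgarli, Krehbiel, MacLean and Zaimi~\cite{AKMZ} computed the largest $3$-recoloring diameter of a tree, which is $n^2/4+O(n)$. We show that the leading constant is $1/4$ for every treewidth.

\begin{theorem}\label{thm:quad}
If $k=w+2$, then $n^2/4-wn\le D_k(n,w)\le n^2/4+74kn$.
\end{theorem}

Both upper bounds rely on a result about Kempe changes. A \emph{Kempe change} exchanges two colors on one component of the subgraph induced by these colors. Its \emph{size} is the number of vertices of that component. Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL} proved that $O(wn^2)$ Kempe changes suffice to join two $q$-colorings when $q\ge w+1$. For chordal graphs $n$ changes suffice~\cite{BHI}, but they may be large.

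\begin{theorem}\label{thm:kempe}
If $q\ge w+1$, then any two $q$-colorings of an $n$-vertex graph of treewidth at most $w$ are joined by Kempe changes of total size at most $\bigl(28+\frac{96w}{q-w+1}\bigr)n$.
\end{theorem}

In Section~\ref{sec:free} we show how to remove one color from a coloring. In Section~\ref{sec:kempe} we prove Theorem~\ref{thm:kempe} and deduce the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Preliminaries}

A graph $H$ is \emph{chordal} if it has an \emph{elimination ordering}, that is, an ordering of its vertices in which the set $N^-(v)$ of neighbors preceding $v$ is always a clique. The last vertex of $N^-(v)$, if any, is the \emph{parent} of $v$. If $u$ is the parent of $v$, then $N^-(v)\subseteq N^-(u)\cup\{u\}$. A graph has treewidth at most $w$ if and only if it is a spanning subgraph of a chordal graph $H$ with clique number $\omega(H)\le w+1$.

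We use the following standard properties of a chordal graph $H$. They follow from the existence of a tree decomposition whose bags are cliques (see~\cite{Diestel}).
\begin{itemize}
\item $H$ is $\omega(H)$-colorable, and every clique is an initial segment of some elimination ordering.
\item Deleting vertices and contracting edges preserve chordality and do not increase $\omega$.
\item For any positive vertex weights, some clique $K$ is such that every component of $H-K$ has at most half of the total weight.
\end{itemize}

A \emph{swap} is a step from one coloring to another in which, for some two colors $c$ and $c'$, every vertex that changes goes from $c$ to $c'$ or from $c'$ to $c$. Since both colorings are proper, these vertices form a union of components of the subgraph induced by $c$ and $c'$. So a swap is a set of disjoint Kempe changes. A recoloring is a particular swap.

For a map $\alpha$ defined on $V(H)$, let $H/\alpha$ be obtained by contracting all the edges that are monochromatic under $\alpha$. Its vertices are subsets of $V(H)$, called \emph{pieces}. The following reduction to chordal graphs is standard; see~\cite{BB,Feghali,BBH}.

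\begin{remark}\label{rem:lift}
Let $G$ be a spanning subgraph of a chordal graph $H$, and let $\alpha$ be a coloring of $G$. Then $H/\alpha$ is chordal, $\omega(H/\alpha)\le\omega(H)$, and $\alpha$ is a coloring of $H/\alpha$. The pieces are stable sets of $G$. Hence a sequence of recolorings (or of swaps) of $H/\alpha$ gives one of $G$, in which every vertex changes color as often as its piece.
\end{remark}

A \emph{trajectory} is a right-continuous step function from $\mathbb R$ to the set of colors, with finitely many jumps. We think of the variable as time. A trajectory has an \emph{initial} and a \emph{final} color. As in~\cite{DFFV,BP}, we construct sequences of colorings one vertex at a time, by choosing a trajectory that avoids those of the earlier neighbors.

Our choices are random, and their analysis rests on the usual variance computation for the voter model. Let $F\subseteq[q]$ be non-empty and let $x$ be a real function on the subsets of $[q]$. For $S\subseteq[q]$, put $f=|F|$, $a=|S\cap F|$, and
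\[
(A_Fx)(S)=\frac af\,x(S\cup F)+\Bigl(1-\frac af\Bigr)x(S\setminus F),\qquad \phi(S)=|S|\,(q-|S|).
\]
We say that $S$ \emph{splits} $F$ if $0<a<f$.

\begin{lemma}\label{lem:var}
We have $(A_F\phi)(S)=\phi(S)-a(f-a)$. In particular, $(A_F\phi)(S)\le\phi(S)-(f-1)$ if $S$ splits $F$.
\end{lemma}
\begin{proof}
Let $X$ be equal to $|S|+f-a$ with probability $a/f$, and to $|S|-a$ otherwise. It has mean $|S|$ and variance $a(f-a)$, and $(A_F\phi)(S)=\E[X(q-X)]$.
\end{proof}

\section{Freeing a color}\label{sec:free}

In this section $H$ is a chordal graph with $\omega(H)\le w+1$, and $\alpha$ is a $k$-coloring of $H$ with $k\ge w+2$. We put $q=k-1$, and our aim is to recolor $\alpha$ into some $q$-coloring.

The idea is to complete the trajectories of each clique into a system of $q$ disjoint trajectories. When a new vertex arrives, we simplify the trajectories that are not in use and give it one of them at random.

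\subsection{Schedules}

A \emph{schedule} consists of $q$ trajectories with values in $[k]$, called \emph{lanes} and named $1,\dots,q$, together with a finite set of times, called \emph{dates}. Every date is \emph{owned} by one lane. We require that:
\begin{itemize}
\item the lanes have distinct colors at all times;
\item a lane can jump only at the dates that it owns;
\item no lane has final color $k$.
\end{itemize}
The \emph{word} of a schedule lists the owners of its dates in chronological order. The \emph{trivial} schedule has no date, and its lane $p$ is constantly equal to $p$.

Let $F\subseteq[q]$ be non-empty. An \emph{$F$-run} is a maximal set of consecutive dates with owners in $F$. Let $L(t)$ be the set of colors of the lanes of $F$ at time $t$. During an $F$-run the other lanes do not move, and they leave exactly $|F|+1$ colors available. So the value of $L$ after the run is obtained from its value before the run by replacing at most one color.

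To \emph{straighten} $F$, we keep only the first date of each $F$-run, and replace the lanes of $F$ by new lanes with the same initial colors, as follows. If a run replaces $c$ by $c'$ in $L$, then the new lane of color $c$ owns the remaining date of the run and jumps to $c'$ at that date. If a run leaves $L$ unchanged, its remaining date is given to any lane of $F$, and no lane jumps. The result is a schedule in which the lanes outside $F$ are unchanged.

Fix an elimination ordering of $H$ and a $(w+1)$-coloring $\gamma$ of $H$. Following the ordering, we associate a schedule to every vertex $v$, and denote its lane $\gamma(v)$ by $g_v$. We ensure that $g_v$ has initial color $\alpha(v)$, and that lane $\gamma(u)$ equals $g_u$ for every $u\in N^-(v)$.

We start from the schedule of the parent of $v$, or from the trivial schedule if $v$ has no parent. Let $F=[q]\setminus\gamma(N^-(v))$ and $p=\gamma(v)\in F$. By induction, the lanes outside $F$ are the $g_u$ with $u\in N^-(v)$, so none of them has initial color $\alpha(v)$. Note that in any schedule, exactly one color is \emph{missing} from the initial colors. We perform three steps.
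\begin{enumerate}[(1)]
\item Straighten $F$, and permute the names of the lanes of $F$. The permutation is specified later.
\item If $\alpha(v)$ is the initial color of a lane $p'\in F\setminus\{p\}$, add a new first date owned by $p'$, and give lane $p'$ the missing color before that date.
\item If $\alpha(v)$ is now the missing color, add a new first date owned by $p$, and give lane $p$ the color $\alpha(v)$ before that date.
\end{enumerate}
The resulting schedule has the required properties.

If $u\in N^-(v)$, then $g_u$ and $g_v$ are distinct lanes of one schedule. So they never have the same color and never jump at the same time. Performing all the jumps in chronological order, with ties broken arbitrarily, therefore recolors $\alpha$ into a $q$-coloring.

\subsection{Counting recolorings}

\begin{lemma}\label{lem:free}
If $k\ge w+3$, there is a random sequence of recolorings from $\alpha$ to a $q$-coloring in which the expected number of recolorings of every vertex is at most $\frac32+\frac{3w}{2(k-w-2)}$.
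\end{lemma}
\begin{proof}
Choose the permutations of step (1) uniformly and independently. Let $M=3/(k-w-2)$. Since $q\ge w+2$, every set $F$ of the construction contains $q$, and its size $f\geq q-w$ satisfies $f\ge2$ and $M(f-1)\ge3$.

An \emph{$S$-alternation} in a word is a pair of consecutive letters of which exactly one is in $S$. For a schedule with word $y_1\cdots y_N$, let $x(S)$ be the number of $S$-alternations of $qy_1\cdots y_N$. We prove by induction that the schedule of every vertex satisfies
\[
\E\,x(S)\le M\phi(S)\qquad\text{for all }S\subseteq[q].
\]
This is true of the trivial schedule. Consider a vertex $v$, and let $x$ and $x'$ refer to the schedules before and after steps (1)--(3). We first condition on the former schedule.

Let $W$ be the word obtained after step (1), preceded by a uniformly random letter of $F$ if it does not already begin with a letter of $F$. Then $W$ is obtained from $qy_1\cdots y_N$ by replacing each maximal block of letters of $F$ by a single letter, uniformly distributed in $F$. Two consecutive letters of $W$ include at most one letter of $F$, and such a letter is in $S$ with probability $|S\cap F|/f$. Moreover, the replacement preserves the numbers of $(S\cup F)$-alternations and of $(S\setminus F)$-alternations. Hence the expected number of $S$-alternations of $W$ is $(A_Fx)(S)$.

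The word obtained after step (3), preceded by $q$, is a subsequence of $qpp'W$ for some $p'\in F$. The first four letters of $qpp'W$ are in $F$. They form at most three $S$-alternations, and none unless $S$ splits $F$. Deleting letters does not increase the number of alternations. By induction and Lemma~\ref{lem:var},
\[
\E\,x'(S)\le M(A_F\phi)(S)+3\cdot\mathbf 1[S\text{ splits }F]\le M\phi(S),
\]
as desired.

It remains to count the jumps of $g_v$. Since $q\in F$, there are at most $1+x(F)/2$ $F$-runs before step~(1). Each leaves one date, which is owned by $p$ with probability $1/f$. Steps (2) and (3) give $p$ at most one more date. As $q-f\le w$, the expected number of jumps is at most
\[
1+\frac1f\Bigl(1+\frac{Mf(q-f)}2\Bigr)\le\frac32+\frac{Mw}2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:freequad}
Let $k=w+2$, and give the vertices of $H$ positive integer weights $\mu(v)$ of sum $n$. Then $\alpha$ can be recolored into a $q$-coloring so that the total weight of the recolored vertices, counted with multiplicity, is at most $n^2/8+kn$.
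\end{lemma}
\begin{proof}
Take a clique $K$ such that every component of $H-K$ has weight at most $n/2$, and an elimination ordering starting with $K$. In step (1), if some lane of $F$ has initial color $\alpha(v)$, we name it $p$. Then step (2) never applies.

Let $h(v)=1$ if $v$ has no parent, and $h(v)=h(u)+1$ if $u$ is its parent. The schedule of $v$ has at most $h(v)$ dates. The schedule from which it is built has at most $h(v)-1$ dates, hence at most $h(v)/2$ $F$-runs. So $v$ is recolored at most $1+h(v)/2$ times.

We have $h(v)\le w+1$ on $K$. If $v_1,v_2,\dots$ are the vertices of a component $C$ of $H-K$ in order, then $h(v_i)\le w+1+i$. As the weights are positive integers,
\[
\sum_i i\,\mu(v_i)\le1+2+\dots+\mu(C)\le\mu(C)\,\frac{n+2}4 .
\]
The total weight is thus at most $n+(w+1)n/2+n(n+2)/8\le n^2/8+kn$.
\end{proof}

\section{Kempe changes}\label{sec:kempe}

We now prove Theorem~\ref{thm:kempe}. The \emph{cost} of a random sequence of swaps is the maximum, over all vertices, of the expected number of times that the vertex changes color.

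Chordal graphs can be treated as in Section~\ref{sec:free}. This is not enough, since two colorings $\alpha$ and $\beta$ of $G$ lead to different graphs $H/\alpha$ and $H/\beta$. We therefore also show how to pass from $H$ to $H/\alpha$. We do so first when no triangle is monochromatic, and then in general by halving the set of colors.

\subsection{Networks}

A \emph{network} consists of $q$ trajectories with values in $[q]$, again called lanes and named $1,\dots,q$. The lanes have distinct colors at all times, and at each time either no lane or exactly two lanes jump. In the latter case these two lanes exchange their colors, and we speak of a \emph{switch}. In this section, $x(S)$ is the number of switches between a lane in $S$ and a lane outside $S$.

Let $F\subseteq[q]$ be non-empty. The set $L(t)$ of colors of the lanes of $F$ changes only at the switches between $F$ and its complement, one color at a time. To \emph{shuffle} $F$, we replace its lanes by lanes with the same initial colors which jump only when their color leaves $L$, and then jump to the color that enters $L$. We then permute the names in $F$ uniformly at random. This operation depends only on the lanes of $F$ and leaves the other lanes unchanged. It deletes the switches inside $F$, and every other switch keeps its time and its two colors. (Repeated transpositions are also cancelled, in a different setting, in~\cite{BoBa}.)

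For $p\in F$, we can \emph{steer} lane $p$ so that it starts with any given initial color of a lane of $F$, and ends with any given final color of a lane of $F$. It suffices to add at most two switches inside $F$, one before and one after all the times used so far in the whole construction.

After a shuffle, the lane of $F$ involved in any given switch between $F$ and its complement is uniformly distributed. So, if $x'$ refers to the network obtained from a fixed network by shuffling $F$ and steering one of its lanes, then
\begin{equation}\label{eq:step}
\E\,x'(S)\le(A_Fx)(S)+2\cdot\mathbf 1[S\text{ splits }F].
\end{equation}

\begin{lemma}\label{lem:net}
Let $H$ be a chordal graph with $\omega(H)\le w+1\le q$, and let $\beta$ be a $q$-coloring of $H$. Each of the following can be done by a random sequence of swaps of $q$-colorings of cost at most $6(q-1)/(q-w+1)$.
\begin{enumerate}[(a)]
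\item Transform $\beta$ into any given $q$-coloring $\delta$ of $H$, by swaps in $H$.
\item Given a map $\alpha$ on $V(H)$ with no monochromatic triangle, transform $\beta$ into some coloring of $H/\alpha$, by swaps in the graph obtained from $H$ by deleting the edges monochromatic under $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=6/(q-w+1)$. We choose trajectories $g_v$ along an elimination ordering. When treating $v$, we put $p=\beta(v)$, $F=[q]\setminus\beta(N^-(v))$ and $f=|F|$. Since $f\ge q-w$, we have $M(f+1)\ge6$. In particular $M(f-1)\ge2$ if $f\ge2$.

Call a random network \emph{good} if $\E\,x(S)\le M\phi(S)$ for all $S$. The network with constant lanes is good. By~\eqref{eq:step} and Lemma~\ref{lem:var}, if we shuffle $F$ and steer $p$ in a good network, then
\begin{equation}\label{eq:slack}
\E\,x'(S)\le M\phi(S)-\bigl(M(f-1)-2\bigr)\cdot\mathbf 1[S\text{ splits }F].
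\end{equation}
So the new network is good as well.

Each $g_v$ will be lane $p$ of a good network, and so will have at most $M\phi(\{p\})=M(q-1)$ jumps in expectation. All the jumps made at a given time will come from the same switch, and so involve the same two colors. Hence the trajectories define a sequence of swaps of the required cost, provided that adjacent vertices never have the same color.

\medskip
(a) Start from the network of the parent of $v$, or from the constant network if $v$ has no parent. By induction, lane $\beta(u)$ equals $g_u$ for every $u\in N^-(v)$, and goes from $\beta(u)$ to $\delta(u)$. So $\beta(v)$ is an initial color and $\delta(v)$ is a final color of lanes of $F$. Shuffle $F$, steer $p$ so that it goes from $\beta(v)$ to $\delta(v)$, and let $g_v$ be lane $p$. The trajectories of adjacent vertices are distinct lanes of one network, as required.

\medskip
(b) The monochromatic edges inside a clique $K$ are pairwise disjoint. We call them the \emph{couples} of $K$. A \emph{state} for $K$ specifies, for each couple $uu'$, two \emph{versions} of the pair of lanes named $\beta(u)$ and $\beta(u')$: the version of $u$ and the version of $u'$. For every other name in $[q]$ it specifies a single lane. We require the following.
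\begin{enumerate}[(i)]
\item Every fixed choice of one version for each couple gives a good network.
\item For $u\in K$, lane $\beta(u)$ has initial color $\beta(u)$ in all these networks.
\item For $u\in K$, lane $\beta(u)$ equals $g_u$. If $u$ is in a couple, this is only required in the version of $u$.
\end{enumerate}
A state for $K$ gives a state for any $K'\subseteq K$. Indeed, for each couple not contained in $K'$, we keep the version of its vertex in $K'$ if there is one, and the version of its earlier vertex otherwise.

We construct a state for $N^-(v)\cup\{v\}$ for every $v$. Start from the state for $N^-(v)$ given by the parent of $v$, or from the constant network if $v$ has no parent. The lanes of $F$ are the same in all the networks of this state. So we can shuffle $F$ and steer $p$ to the initial color $\beta(v)$ in all of them at once. Each resulting network satisfies~\eqref{eq:slack}. If no $u\in N^-(v)$ has $\alpha(u)=\alpha(v)$, we let $g_v$ be lane $p$, and the new state is complete.

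Otherwise such a vertex $u$ is unique, and it belongs to no couple of $N^-(v)$. Let $P=\{\beta(u),p\}$. The current lanes of $P$ form the version of $u$. To obtain the version of $v$, we shuffle $P$ and steer $p$ so that it starts with $\beta(v)$ and ends with the final color of $g_u$. Let $g_v$ be the resulting lane $p$. Conditions (ii) and (iii) hold.

To check (i), fix a version for each of the other couples. Let $x'$ and $x''$ refer to the networks using the versions of $u$ and of $v$ respectively. The former is good. If $S$ does not split $P$, then $x''(S)=x'(S)$. So assume that $S$ splits $P$. By~\eqref{eq:step},
\[
\E\,x''(S)\le\tfrac12\,\E\,x'(S\cup P)+\tfrac12\,\E\,x'(S\setminus P)+2,
\]
and $(A_P\phi)(S)=\phi(S)-1$ by Lemma~\ref{lem:var}. If $f=1$, then $M\ge3$, so $\E\,x''(S)\le M\phi(S)$. If $f\ge2$, then at least one of $S\cup P$ and $S\setminus P$ splits $F$, because their intersections with $F$ differ exactly in $p$. Thus~\eqref{eq:slack} gives
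\[
\E\,x''(S)\le M(\phi(S)-1)-\frac{M(f-1)-2}2+2=M\phi(S)+3-\frac{M(f+1)}2\le M\phi(S).
\]
This proves (i).

If an edge $uv$ is not monochromatic, then $g_u$ and $g_v$ are distinct lanes of one network by (iii). If it is monochromatic, then $g_u$ and $g_v$ have the same final color. So we obtain a sequence of swaps that ends with a coloring of $H/\alpha$.
\end{proof}

\subsection{Halving the colors}

\begin{lemma}\label{lem:half}
Let $m\ge1$ and $z\ge0$. Let $G$ be a spanning subgraph of a chordal graph $H$, let $\gamma$ be an $m$-coloring of $H$, and let $\alpha$ be an $(m+z)$-coloring of $G$. There is a random sequence of swaps of $(m+z)$-colorings of $G$ from $\gamma$ to $\alpha$, of cost at most $14+48(m-1)/(z+2)$.
\end{lemma}
\begin{proof}
We use induction on $m$, with $z$ fixed. We call \emph{spare} the $z$ colors outside $[m]$. For chordal graphs of clique number at most $m$ and $q=m+z$, the cost in Lemma~\ref{lem:net} is $C=6(m+z-1)/(z+2)$.

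If $m=1$, then $G$ has no edge and the claim is clear. Suppose that $m\le z$, so that $C\le12$. Let $\delta$ be an $m$-coloring of $H/\alpha$. We move the classes of $\gamma$ to distinct spare colors, then give every vertex its color in $\delta$. Finally we go from $\delta$ to $\alpha$ by Lemma~\ref{lem:net}(a) applied to $H/\alpha$. The cost is at most $14$.

We may now assume that $m\ge2$ and $z\le m-1$, so that $C\le12(m-1)/(z+2)$. Partition $[m]$ into sets $I_1$ and $I_2$ of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Let $G_i$ and $H_i$ be the subgraphs of $G$ and $H$ induced by $\gamma^{-1}(I_i)$. By Remark~\ref{rem:lift}, $H_i/\alpha$ has a coloring $\beta_i$ with colors in $I_i$.

For $i=1$ and then for $i=2$, we transform $\gamma$ into $\beta_i$ on $G_i$ by induction, using the colors of $I_i$ and the spare colors. These are swaps of $G$, since the other vertices have colors in $I_{3-i}$ in the meantime. Each vertex takes part in only one of the two sequences, and $|I_i|-1\le(m-1)/2$. So the cost is at most $14+24(m-1)/(z+2)$.

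Let $H'$ be obtained from $H$ by contracting the edges of $H_1$ and of $H_2$ that are monochromatic under $\alpha$. It is chordal, and $\beta_1$ and $\beta_2$ together form an $m$-coloring of it. No triangle of $H'$ is monochromatic under $\alpha$, since two of its vertices lie in the same $H_i/\alpha$. By Lemma~\ref{lem:net}(b), we reach a coloring of $H'/\alpha=H/\alpha$. From there we reach $\alpha$ by Lemma~\ref{lem:net}(a). Every edge of $G$ becomes a non-monochromatic edge of $H'$, so all these swaps give swaps of $G$. They add at most $2C\le24(m-1)/(z+2)$ to the cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kempe}]
Let the graph be a spanning subgraph of a chordal graph $H$ with a $(w+1)$-coloring $\gamma$. Apply Lemma~\ref{lem:half} to each of the two colorings, with $m=w+1$ and $z=q-w-1$. The expected total number of color changes is at most $2\bigl(14+\frac{48w}{q-w+1}\bigr)n$, so some outcome has at most that many.
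\end{proof}

\subsection{Obtaining the upper bounds}

Let $\alpha$ and $\beta$ be two $k$-colorings of an $n$-vertex graph $G$, which is a spanning subgraph of a chordal graph $H$ with $\omega(H)\le w+1$. We first apply Section~\ref{sec:free} to $H/\alpha$ and $H/\beta$. By Remark~\ref{rem:lift}, this recolors $\alpha$ and $\beta$ into two $(k-1)$-colorings of $G$. We join these by Theorem~\ref{thm:kempe} with $q=k-1$.

A Kempe change of size $j$ between $(k-1)$-colorings can be performed with at most $3j/2$ recolorings. Indeed, we give color $k$ to the smaller of its two color classes, then recolor the larger class, and then the smaller one. So joining the two $(k-1)$-colorings takes at most $\bigl(42+\frac{144w}{k-w}\bigr)n$ recolorings.

If $k\ge w+3$, then $k-w\le3(k-w-2)$. By Lemma~\ref{lem:free}, the distance between $\alpha$ and $\beta$ is at most
\[
\Bigl(3+\frac{9w}{k-w}\Bigr)n+\Bigl(42+\frac{144w}{k-w}\Bigr)n\le\frac{153k}{k-w}\,n .
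\]
This proves Theorem~\ref{thm:upper}.

If $k=w+2$, we use Lemma~\ref{lem:freequad} instead, weighting each piece by its size. The distance is then at most $n^2/4+2kn+(42+72w)n\le n^2/4+74kn$. This is the upper bound of Theorem~\ref{thm:quad}.

\section{Lower bounds}\label{sec:lower}

\subsection{At least $w+3$ colors}

We prove Theorem~\ref{thm:lower}. Informally, we follow a clique along a random branch of a large tree of cliques. This keeps creating time intervals during which the coloring of the clique changes a lot, and such intervals disappear only slowly. We then charge them to a set containing most of the vertices.

Put $s=k-w$ and $m=w+1$. A coloring of a clique of size $m$ misses exactly $s-1$ colors. Since $D_k(n,w)\ge n$, we may assume that $w>300s^3$. Let $\ell=\lfloor m/2\rfloor$ and $N=\lceil m/(4s^2)\rceil$.

We build a graph $H$ together with a $k$-coloring $\alpha$. Start with a colored clique of size $m$, which has \emph{level} $0$. For every clique $K$ of level $j<N\ell$, every $u\in K$, and each of the $s$ colors $c\notin\alpha(K\setminus\{u\})$, add a new vertex $v$ of color $c$ adjacent to $K\setminus\{u\}$. The clique $(K\setminus\{u\})\cup\{v\}$ is a \emph{child} of $K$ and has level $j+1$. Finally, for every clique $K$ of level $N\ell$ and every $J\subseteq K$ of size $\ell$, add a clique $Y_{K,J}$ of $\ell$ new vertices, completely joined to $K\setminus J$ and colored with the colors of $J$.

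The graph $H$ is chordal and $\omega(H)=m$. The sets $Y_{K,J}$ contain $(ms)^{N\ell}\binom m\ell\ell$ vertices in all, and there are at most $3(ms)^{N\ell}$ other vertices. So these sets contain at least half of $V(H)$.

Let $\beta$ be obtained from $\alpha$ by a cyclic shift of the $k$ colors, so that $\alpha$ and $\beta$ differ at every vertex.

\begin{lemma}\label{lem:lower}
Any sequence of recolorings from $\alpha$ to $\beta$ has length at least $m|V(H)|/(256s^3)$.
\end{lemma}
\begin{proof}
Fix such a sequence $\alpha=\sigma_0,\sigma_1,\dots,\sigma_T=\beta$. Given a clique $K$, the \emph{holder} of a color $c$ at time $t$ is the vertex of $K$ colored $c$ in $\sigma_t$, or \emph{nobody} if there is no such vertex. Let $d_K(a,b)$ be the number of colors whose holders at times $a$ and $b$ differ. A \emph{random step} replaces a clique by a uniformly random child.

\begin{claim}\label{cl:decay}
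If $K'$ is obtained from $K$ by one random step, then $\E\,d_{K'}(a,b)\ge d_K(a,b)-2s/m$.
\end{claim}
\begin{proof}
Adding a vertex to a clique cannot make two different holders equal. Deleting $u$ does so only if the two holders are $u$ and nobody. At most $2s$ colors are held by nobody at time $a$ or at time $b$, and each of them is lost with probability at most $1/m$.
\end{proof}

\begin{claim}\label{cl:growth}
Let $t$ be the largest integer such that $\sigma_0,\dots,\sigma_t$ agree on $K$. If $K'$ is obtained from $K$ by $\ell$ random steps, then $\E\,d_{K'}(0,t)\ge\ell/(2s)$.
\end{claim}
\begin{proof}
We have $t<T$, and $\sigma_t$ and $\sigma_{t+1}$ differ at a vertex $y\in K$. Suppose that $y$ survives the first $i$ steps. Let $v$ be the vertex added at step $i$, and let $Q\ni y$ be the set of the $w$ vertices kept at that step. The set $\sigma_t(Q)\cup\sigma_{t+1}(Q)$ has $w+1$ colors, so it is not contained in $\alpha(Q)$. It therefore contains $\alpha(v)$ with probability at least $1/s$. It does not contain $\sigma_t(v)=\sigma_{t+1}(v)$. So $\sigma_t(v)\ne\alpha(v)$ with probability at least $1/s$.

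If moreover $v$ survives the remaining $\ell-i$ steps, then the color $\alpha(v)$ is counted in $d_{K'}(0,t)$. Hence each of the $\ell$ steps contributes at least $(1-1/m)^\ell/s\ge1/(2s)$ to the expectation.
\end{proof}

Let $\Phi_0(K)=0$, and let $\Phi_i(K)$ be the maximum of $\sum_{j=1}^id_K(a_j,b_j)$ over all integers $0\le a_1\le b_1\le\dots\le a_i\le b_i\le T$. Let $K$ have level $i\ell$ with $i<N$, and let $t$ and $K'$ be as in Claim~\ref{cl:growth}. The coloring of $K$ is constant up to time $t$, so $\Phi_i(K)$ is attained with all $a_j,b_j\ge t$. We use these $i$ intervals together with $[0,t]$ for $K'$. By Claims~\ref{cl:decay} and~\ref{cl:growth},
\[
\E\,\Phi_{i+1}(K')\ge\Phi_i(K)+\frac{\ell}{2s}-\frac{2si\ell}m .
\]
We sum over $i=0,\dots,N-1$ and use $N-1\le m/(4s^2)$. For a uniformly random clique $K$ of level $N\ell$, this gives
\begin{equation}\label{eq:phi}
\E\,\Phi_N(K)\ge N\ell\Bigl(\frac1{2s}-\frac{s(N-1)}m\Bigr)\ge\frac{N\ell}{4s}.
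\end{equation}

\begin{claim}\label{cl:leaves}
Let $K$ have level $N\ell$, and let $J$ be a uniformly random $\ell$-subset of $K$. The expected number of vertices of $Y_{K,J}$ on which $\sigma_a$ and $\sigma_b$ differ is at least $d_K(a,b)/4-3s/2$.
\end{claim}
\begin{proof}
At least $d_K(a,b)-2s$ colors are held by two distinct vertices of $K$ at times $a$ and $b$. Call such a color \emph{selected} if its holder at time $a$ is in $J$ and its holder at time $b$ is not. This has probability $\frac{\ell(m-\ell)}{m(m-1)}\ge\frac14$. At time $a$, no selected color appears on $K\setminus J$, and the clique $(K\setminus J)\cup Y_{K,J}$ misses fewer than $s$ colors. So all but at most $s$ selected colors appear on $Y_{K,J}$. At time $b$ none of them does, since they all appear on $K\setminus J$.
\end{proof}

For each $K$ of level $N\ell$, apply Claim~\ref{cl:leaves} to $N$ intervals attaining $\Phi_N(K)$. By~\eqref{eq:phi} and since $\ell\ge48s^2$, the average number of recolorings performed in a set $Y_{K,J}$ is at least
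\[
N\Bigl(\frac{\ell}{16s}-\frac{3s}2\Bigr)\ge\frac{N\ell}{32s}\ge\frac{m}{128s^3}\,\ell .
\]
These sets are disjoint, have size $\ell$, and cover at least half of $V(H)$. The lemma follows.
\end{proof}

For $n\ge7|V(H)|$, take as many disjoint copies of $H$ as possible, and add isolated vertices to reach $n$ vertices. The copies cover at least $6n/7$ vertices, so Lemma~\ref{lem:lower} gives Theorem~\ref{thm:lower}.

\subsection{Exactly $w+2$ colors}

The lower bound of Theorem~\ref{thm:quad} follows from the classical argument for $3$-colorings of a path~\cite{BJLPP,AKMZ}. We may assume that $N=n-w+1\ge2$. Let $G$ consist of a path $v_1\cdots v_N$ completely joined to a clique $Q$ of size $w-1$. It has treewidth $w$. Both $\alpha$ and $\beta$ color $Q$ with $4,\dots,k$. They color the path with $1,2,3$, in such a way that $\alpha(v_i)\equiv i$ and $\beta(v_i)\equiv-i\pmod3$.

As long as $Q$ is not recolored, the path keeps its colors in $\{1,2,3\}$. We can then maintain integer heights $h(v_i)$, congruent to the colors modulo $3$, such that adjacent heights differ by $1$. Initially $h(v_i)=i$, and each recoloring changes one height by $2$. Recall that $\sum_{i=1}^N|i-c|\ge(N^2-1)/4$ for every real $c$.

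If $Q$ is never recolored, the final heights are $c-i$ for some $c$. So there are at least $\sum_i|i-c/2|\ge(N^2-1)/4$ recolorings. Otherwise, the path has only two colors when $Q$ is first recolored. Its heights then lie in a set $\{c,c+1\}$, so at least
\[
\frac12\sum_i\Bigl(\bigl|i-c-\tfrac12\bigr|-\tfrac12\Bigr)\ge\frac{N^2-1}8-\frac N4
\]
recolorings have been performed. By symmetry, the same bound holds after the last recoloring of $Q$. In both cases the length is at least $(N^2-1)/4-N/2\ge n^2/4-wn$. This completes the proof of Theorem~\ref{thm:quad}.

\section{Further work}\label{sec:further}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the order of $D_k(n,w)$ for large $n$ at both ends of the range $k\ge w+3$. In between, they leave a gap of a factor $O((k-w)^2)$, which we have not been able to close. In particular, a bound $O(n)$ with a constant independent of $w$ requires $k-w=\Omega(w^{1/3})$, while we only prove it for $k-w=\Omega(w)$.

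\begin{question}
Is there a $\theta<1$ such that $D_k(n,w)=O(n)$, uniformly in $w$, whenever $k\ge w+w^\theta+3$?
\end{question}

The graphs of Theorem~\ref{thm:lower} are very large compared with $w$, and the proof makes essential use of their branching. Can the factor $w$ be reduced for interval graphs, or when $n$ is polynomial in $w$?

Finally, our construction bounds the expected number of recolorings of each vertex, but not their maximum over a single sequence. With $w+3$ colors, is there always a sequence in which every vertex is recolored $O(w)$ times?

\end{document}
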